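\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\claimend}{\hfill{\tiny$\blacksquare$}\medskip}

\title{A short proof that disjoint odd circuits in a bridgeless cubic graph can be quelled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa (2023) proved that if $F$ is a $1^+$-factor of a bridgeless cubic graph $G$, then each edge of $G$ lies in a perfect matching $M$ for which $G\setminus(F\cup M)$ is bipartite. This settled a conjecture of Mazzuoccolo (2013), itself a consequence of the Berge--Fulkerson Conjecture. We give a short, self-contained proof of their theorem. After one reduction along 3-edge-cuts, we alternately delete and double the edges of a trail of length three or five, and join its ends. A parity count shows that this creates no bridge, and the required perfect matching is read off from the new graph.
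\end{abstract}

\section{Introduction}

Bridgeless cubic graphs have been known to have perfect matchings since the work of Petersen \cite{petersen} in 1891. Much less is understood about how several perfect matchings of one such graph can be arranged. The central question is the Berge--Fulkerson Conjecture.

\begin{conjecture}[Fulkerson, 1971 \cite{fulkerson}]\label{conj:BF}
The edges of any bridgeless cubic graph can be covered exactly twice by a list of six perfect matchings.
\end{conjecture}

Any three members of such a list have no edge in common, and Fan and Raspaud \cite{fanraspaud} conjectured that three perfect matchings with this property always exist. M\'a\v{c}ajov\'a and \v{S}koviera \cite{macajovaskoviera} asked only for two perfect matchings with no odd edge-cut in their intersection. The following statement is weaker still.

\begin{conjecture}[Mazzuoccolo, 2013 \cite{mazzuoccolo}]\label{conj:S4}
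Any bridgeless cubic graph can be made bipartite by removing the edges of two perfect matchings.
\end{conjecture}

Mazzuoccolo and Zerafa \cite{mz} asked whether one of the two perfect matchings may be chosen in advance. Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa answered this question, and proved Conjecture~\ref{conj:S4}, by means of the next theorem. Here a \emph{$1^+$-factor} is a set of edges covering every vertex.

\begin{theorem}[Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa, 2023 \cite{kmz}]\label{thm:kmz}
For every bridgeless cubic graph $G$, every $1^+$-factor $F$ of $G$ and every edge $e$ of $G$, some perfect matching $M$ containing $e$ makes $G\setminus(F\cup M)$ bipartite.
\end{theorem}

The same authors later obtained an acyclic version for 3-connected cubic graphs other than Klee-graphs \cite{kmz2}, by a more elaborate argument of the same kind. Goedgebeur \emph{et al.} \cite{goedgebeur} used Theorem~\ref{thm:kmz} to derive analogues for regular graphs of higher degree. To our knowledge, the proof in \cite{kmz} is the only proof of Theorem~\ref{thm:kmz} in the literature.

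That proof first excludes 2-edge-cuts, and then cyclic 3-edge-cuts, from a minimum counterexample. It continues with a reduction which removes two adjacent vertices near $e$ and joins their neighbours in pairs, an operation going back to Frink \cite{frink} and Voorhoeve \cite{voorhoeve}. Three configurations are treated in turn. In the last one the reduction is applied twice, and a connectivity argument followed by an analysis of four cases shows that no bridge arises.

In this note we give a simpler proof. Three of its ideas come from \cite{kmz}: the induction with a prescribed edge, the gluing of matchings along a 3-edge-cut, and the use of a change near $e$ to force the matching to meet a nearby circuit. The simplification comes from \emph{keeping all the vertices} when making this change. We alternately delete and double edges along a short trail. Suppressing the resulting 2-circuits would give back the reductions just described, but by leaving them in place we can compare the edge-cuts of the two graphs directly, and the analysis of bridges becomes the inequality $5-3>1$. Moreover, we choose the trail so that any prescribed circuit sharing an edge with it is met automatically. One argument then covers all configurations, and no circuit has to be rerouted through the modified part. No reduction along 2-edge-cuts is needed, and we use no earlier result on matchings, not even Petersen's theorem.

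\subsection{Definitions and notation}

Our graphs are finite and loopless. They may have parallel edges and need not be connected. A \emph{circuit} is a connected 2-regular subgraph, and a \emph{trail} is a walk which repeats no edge. In a cubic graph, two circuits are edge-disjoint if and only if they are vertex-disjoint, and we then call them \emph{disjoint}. A matching \emph{hits} a circuit if it contains one of its edges.

For $X\subseteq V(G)$, the \emph{edge-cut} $\partial_G(X)$ consists of the edges with exactly one end in $X$. It is \emph{non-trivial} if both $X$ and $V(G)\setminus X$ have at least two vertices. A graph is \emph{bridgeless} if it has no edge-cut of size one. If $G$ is cubic, then
\begin{equation}\label{eq:parity}
|\partial_G(X)|=3|X|-2|E(G[X])|\equiv |X| \pmod 2 .
\end{equation}

\section{Hitting disjoint odd circuits}

As in \cite{goedgebeur}, we work with circuits instead of $1^+$-factors. If $F$ is a $1^+$-factor of a cubic graph $G$, then $G\setminus F$ has maximum degree at most two, so its odd circuits are disjoint. If $M$ hits all of them, then $G\setminus(F\cup M)$ has no odd circuit and is bipartite. Theorem~\ref{thm:kmz} therefore follows from Theorem~\ref{thm:main} below.

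\subsection{Main result}

\begin{theorem}\label{thm:main}
If $\cO$ is a collection of disjoint odd circuits in a bridgeless cubic graph $G$, and $e\in E(G)$, then some perfect matching of $G$ contains $e$ and hits every circuit in $\cO$.
\end{theorem}

\begin{proof}
Call a bridgeless cubic graph a \emph{counterexample} if the statement fails for some choice of $\cO$ and $e$. Suppose that counterexamples exist, and let $n$ be their least order. The cubic graphs on two or four vertices are 3-edge-colourable, and in a 3-edge-colouring the colour class of $e$ hits every odd circuit. Hence $n\ge 6$.

\medskip
\noindent\textbf{Claim 1.} No counterexample of order $n$ has a non-trivial 3-edge-cut, a triangle, or parallel edges.

\smallskip
\noindent\emph{Proof of Claim 1.}
Suppose that the statement fails for $G$, $\cO$ and $e$, where $G$ has order $n$ and a non-trivial 3-edge-cut $S$. Shrinking one side of $S$, or the other, to a single vertex gives two smaller cubic graphs $G_1$ and $G_2$. They are bridgeless, since their edge-cuts are edge-cuts of $G$. We regard their edges as edges of $G$, so that $E(G_1)\cap E(G_2)=S$, and we may assume that $e\in E(G_1)$.

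A circuit $C\in\cO$ has zero or two edges in $S$. In the first case it is a circuit of $G_1$ or of $G_2$. In the second case its edges form one circuit in $G_1$ and one in $G_2$, of total length $|E(C)|+2$, and one of these is odd. Thus, in both cases, $E(C)\cap E(G_i)$ forms an odd circuit of $G_i$ for some $i$. Let $\cO_i$ be the collection of odd circuits of $G_i$ which arise in this way; they are disjoint.

By minimality, $G_1$ has a perfect matching $M_1$ which contains $e$ and hits every circuit in $\cO_1$. It contains exactly one edge $f$ of $S$. Likewise, $G_2$ has a perfect matching $M_2$ which contains $f$ and hits every circuit in $\cO_2$. Then $M_1\cup M_2$ is a perfect matching of $G$ which contains $e$ and hits every circuit in $\cO$, a contradiction.

Finally, if $G$ has a triangle or parallel edges, then some set $X$ of three vertices spans at least three edges. As $G$ is bridgeless, \eqref{eq:parity} gives $|\partial_G(X)|=3$, and this edge-cut is non-trivial because $n\ge6$.
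\claimend

Now fix $G$, $\cO$ and $e$ for which the statement fails, with $G$ of order $n$.

\medskip
\noindent\textbf{Claim 2.} There is a trail $T=v_0v_1\dots v_k$ in $G$, with $k\in\{3,5\}$, such that
\begin{itemize}
\item[(i)] $v_0$ is an end of $e$, the trail does not use $e$, and $v_k\ne v_0$;
\item[(ii)] any circuit in $\cO$ which shares an edge with $T$ contains the vertex $v_{k-1}$ but not the edge $v_{k-1}v_k$.
\end{itemize}

\noindent\emph{Proof of Claim 2.}
By Claim 1, in a walk which never immediately retraces an edge, any four consecutive vertices are distinct. Call a vertex \emph{marked} if it lies on a circuit in $\cO$, and consider the paths of length 1 or 3 which start at an end of $e$ and do not use $e$. If none of them ends at a marked vertex, let $T$ be any one of length 3. Then $v_1$ and $v_3$ are unmarked, so no circuit in $\cO$ shares an edge with $T$.

Otherwise, let $v_0\dots v_{k-2}$ be a shortest such path ending at a marked vertex, say on $C\in\cO$. To obtain $T$, continue along an edge of $C$ to a vertex $v_{k-1}\ne v_{k-3}$, and then along the edge $v_{k-1}v_k$ which is not in $C$. Each of the last three edges of $T$ has an end on $C$, and if $k=5$, the first two are incident with the unmarked vertex $v_1$. So no other circuit in $\cO$ shares an edge with $T$, which gives (ii).

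If $k=3$, then $T$ is a path and (i) holds. If $k=5$, then none of our paths of length 1 ends at a marked vertex. Hence neither end of $e$ is marked, and so no neighbour of $v_0$ is marked. As $v_3$ and $v_4$ are marked, neither $v_4$ nor $v_5$ equals $v_0$. Thus $v_0\dots v_4$ is a path and $T$ is a trail satisfying (i).
\claimend

Construct $G'$ from $G$ by deleting the odd-numbered edges of $T$, adding a parallel copy of each even-numbered edge of $T$, and adding a new edge $g$ joining $v_k$ to $v_0$ (see Figure~\ref{fig:switch}). All degrees are preserved and no loop is created, so $G'$ is a cubic graph on the same vertex set. It still contains $e$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  vx/.style={circle,fill=black,inner sep=1.5pt},
  every node/.style={font=\small}]
\begin{scope}
  \node[vx] (a) at (-1,0) {};
  \foreach \i in {0,...,5} {\node[vx,label=below:$v_{\i}$] (p\i) at (\i,0) {};}
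  \draw (a) -- node[above] {$e$} (p0);
  \draw (p0) -- (p1) -- (p2);
  \draw (p4) -- (p5);
  \foreach \i in {0,1,3} {\draw (p\i) -- (\i,0.5);}
  \draw (p5) -- (5.4,0.35);
  \draw (p5) -- (5.5,0);
  \draw[line width=1.6pt] (2,0) -- (4,0) .. controls (4,1.4) and (2,1.4) .. (2,0);
  \node at (3,1.35) {$C$};
  \node at (2,-1.6) {$G$};
\end{scope}
\begin{scope}[xshift=8cm]
  \node[vx] (b) at (-1,0) {};
  \foreach \i in {0,...,5} {\node[vx,label=below:$v_{\i}$] (q\i) at (\i,0) {};}
  \draw (b) -- node[above] {$e$} (q0);
  \draw (q1) to[bend left=25] (q2);
  \draw (q1) to[bend right=25] (q2);
  \draw (q3) to[bend left=25] (q4);
  \draw (q3) to[bend right=25] (q4);
  \foreach \i in {0,1,3} {\draw (q\i) -- (\i,0.5);}
  \draw (q5) -- (5.4,0.35);
  \draw (q5) -- (5.5,0);
  \draw (4,0) .. controls (4,1.4) and (2,1.4) .. (2,0);
  \draw (0,0) .. controls (1,-1.4) and (4,-1.4) .. (5,0);
  \node at (4.2,-1) {$g$};
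  \node at (2,-1.6) {$G'$};
\end{scope}
\end{tikzpicture}
\caption{An example of the construction with $k=5$. A perfect matching of $G'$ containing $e$ avoids $g$, and it covers $v_4$ by an edge of $C$ or by a copy of one.}
\label{fig:switch}
\end{figure}

\medskip
\noindent\textbf{Claim 3.} The graph $G'$ is bridgeless.

\smallskip
\noindent\emph{Proof of Claim 3.}
Suppose that $|\partial_{G'}(X)|=1$. Since $G'$ is cubic, $|X|$ is odd and both sides of this edge-cut have more than one vertex. So $\partial_G(X)$ is a non-trivial edge-cut of odd size. As $G$ is bridgeless, Claim 1 gives $|\partial_G(X)|\ge5$. At most three edges were deleted, so $|\partial_{G'}(X)|\ge 5-3>1$, a contradiction.
\claimend

The graph $G'$ has order $n$ and has parallel edges between $v_1$ and $v_2$. By Claim 1, it is not a counterexample. The circuits in $\cO$ which share no edge with $T$ are circuits of $G'$, so some perfect matching $M'$ of $G'$ contains $e$ and hits all of them. Since $e$ covers $v_0$, we have $g\notin M'$. Replacing each added copy in $M'$ by its original therefore gives a perfect matching $M$ of $G$, which contains $e$ and hits these circuits too.

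The edge $v_{k-1}v_k$ was deleted, so $M$ covers $v_{k-1}$ by one of its other two edges. By (ii), any remaining circuit in $\cO$ contains both of them. Hence $M$ hits every circuit in $\cO$, a contradiction.
\end{proof}

This proves Theorem~\ref{thm:kmz} in full. Theorem~\ref{thm:main} with $\cO=\emptyset$ supplies a first perfect matching, and taking it as $F$ in Theorem~\ref{thm:kmz} supplies a second. We thus recover the solutions to Conjecture~\ref{conj:S4} and to the question in \cite{mz}.

\begin{corollary}[\cite{kmz}]
Every bridgeless cubic graph $G$ has a perfect matching, and for each perfect matching $N$ of $G$ there is a perfect matching $M$ such that $G\setminus(N\cup M)$ is bipartite.
\end{corollary}

\end{document}
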